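\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\e}{\varepsilon}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title[Local mollification under small curvature concentration]{A short proof of local mollification under small curvature concentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of M.-C.~Lee and T.-K.~Lee on the local Ricci flow smoothing of metrics with small curvature concentration. An elementary monotone curvature integral takes the place of entropy monotonicity and of the point-picking argument. Besides small curvature concentration, the proof uses only a lower bound on volume ratios, so it gives a stronger theorem. As an application, a complete manifold which is non-collapsed at all scales and has small curvature concentration is diffeomorphic to Euclidean space.
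\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

A basic question in Riemannian geometry is how much curvature control is needed to restrict the topology of a manifold. Under a pointwise bound, the model answer is Cheeger's finiteness theorem \cite{Ch70}. Among integral bounds, the borderline one is a bound on the scaling invariant norm $\|\Rm\|_{L^{n/2}}$, known as the \emph{curvature concentration}. When the Ricci curvature is also controlled, this condition is well understood by elliptic methods; see for instance \cite{AC91,Ch03}.

The parabolic approach is to deform the metric by the Ricci flow $\partial_tg=-2\Ric(g)$ until it has bounded geometry. It goes back to Yang \cite{Y92}, who assumed in addition a supercritical integral bound on the Ricci curvature. Chan--Chen--Lee \cite{CCL22}, Chan--Huang--Lee \cite{CHL24} and Martens \cite{Ma24} treated metrics with a Ricci lower bound. Lee and Lee \cite{LL25} then proved a purely local smoothing theorem with no Ricci assumption, for metrics with a Sobolev inequality and an upper bound on volume ratios. Recently, Huang and Peng \cite{HP26} showed that this upper bound follows from the other hypotheses. They obtain the flow itself by applying the theorem of \cite{LL25}.

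The purpose of this paper is to give a simpler proof of the theorem of Lee and Lee. The argument yields the following stronger form of it. Here $\nu$ is the local entropy, whose definition is recalled in Section~\ref{sec:entropy}.

\begin{thm}\label{thm:main}
For $n\geq3$ and $v>0$ there are positive constants $\delta,\Lambda,\hat T$, depending only on $n,v$ and satisfying
\begin{equation}\label{eq:small}
\Lambda\geq 1,\qquad \Lambda(\delta+\hat T^{2/n})\leq \tfrac1{4(n-1)},
\end{equation}
with the following property. Let $(M^n,g_0)$ be a Riemannian manifold with $B_{g_0}(x_0,3+\bar r)\Subset M$, where $\bar r\geq0$, and let $\e\in(0,\delta]$. Assume that every $x\in B_{g_0}(x_0,2+\bar r)$ satisfies
\begin{enumerate}
\item[(a)] $\Vol_{g_0}B_{g_0}(x,r)\geq vr^n$ for $0<r\leq1$;
\item[(b)] $\|\Rm(g_0)\|_{L^{n/2}(B_{g_0}(x,1))}\leq\e$.
\end{enumerate}
Then there is a smooth Ricci flow $g(t)$ on $B_{g_0}(x_0,\frac{19}{10}+\bar r)\times[0,\hat T]$ with $g(0)=g_0$ such that, for $x\in B_{g_0}(x_0,1+\bar r)$ and $t\in(0,\hat T]$,
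\begin{enumerate}
\item $|\Rm|(x,t)\leq\Lambda t^{-1}(\e+t^2)$;
\item $\inj_{g(t)}(x)\geq\sqrt{\Lambda^{-1}t}$;
\item $\|\Rm(g(t))\|_{L^{n/2}(B_{g(t)}(x,1/2))}\leq\Lambda(\e+t)$;
\item $\nu\big(B_{g(t)}(x,\frac12),g(t),1\big)\geq-\Lambda$.
\end{enumerate}
In addition, for $x,y\in B_{g_0}(x_0,\frac1{10})$ and $t\in[0,\hat T]$,
\begin{equation}\label{eq:holder}
\Lambda^{-1}d_{g(t)}(x,y)^{\frac1{1-2(n-1)\Lambda\e}}\leq d_{g_0}(x,y)\leq\Lambda\, d_{g(t)}(x,y)^{\frac1{1+2(n-1)\Lambda\e}}.
\end{equation}
\end{thm}

\begin{rem}\label{rem:LL}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{LL25}. In place of (a), that theorem assumes an upper bound on volume ratios and the inequality
\[
\|f\|_{L^{2n/(n-2)}}^2\leq C_s\int(|\nabla f|^2+f^2)\,d\mathrm{vol}_{g_0},\qquad f\in W^{1,2}_0(B_{g_0}(x,1)).
\]
This inequality implies (a) by a standard argument (cf.\ \cite[Lemma 2.2]{He99}). Write $\theta(r)=r^{-n}\Vol_{g_0}B_{g_0}(x,r)$ and $a=(2^{n+1}C_s)^{-1}$. The choice $f=(r-d_{g_0}(x,\cdot))_+$ gives $\theta(r)\geq a\,\theta(r/2)^{1-2/n}$ for $r\leq 1$. Since $\theta$ has a positive limit at $0$, iteration gives $\theta(r)\geq a^{n/2}=:v$.

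The conclusions in \cite{LL25} are (2) and \eqref{eq:holder}, the weaker forms of (1) and (3) with $\e+t^{2/n}$, the smallness in \eqref{eq:small}, and the bound $\nu(B_{g(t)}(x,2L\hat T^{1/2}),g(t),L^2\hat T)\geq-\Lambda$ for some $L$. The last one follows from (4) for every $L\leq\frac14\hat T^{-1/2}$.
\end{rem}

We explain where the simplification comes from. In \cite{LL25}, as in the earlier works, the reaction term in the evolution of $\int|\Rm|^{n/2}$ is absorbed by a Sobolev inequality for $g(t)$. That inequality comes from the localized monotonicity of Perelman's entropy \cite{P02,W18,Cg22}, whose errors have to be summed over all restarts of the flow. The absorption also presupposes that the concentration is small, and closing this loop takes a point-picking and covering argument. Our observation is that when $t|\Rm|$ is less than a small dimensional constant, the integral
\begin{equation}\label{eq:idea}
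\int|\Rm|^{n/2}\big(1-Kt|\Rm|\big)\,d\mathrm{vol}_{g(t)},\qquad K=K(n),
\end{equation}
is non-increasing on a closed manifold. Differentiating the factor $t$ cancels the reaction term, and the diffusion term has a good sign because the integrand is convex in $|\Rm|$. Subtracting a barrier from $|\Rm|$ makes this local (Lemma~\ref{lma:mono}). It requires no Sobolev inequality, no volume bound and no smallness of the concentration. The construction then has to propagate only a curvature bound and non-collapsing at the single scale $\sqrt t$. Entropy plays no part in it, and (4) is read off from the finished flow.

Apart from classical comparison geometry and Euclidean Sobolev inequalities, we quote four general tools, all of which are also used in \cite{LL25}: the shrinking balls lemma, the Cheeger--Gromov--Taylor estimate, Moser's mean value inequality, and Hochard's local form of Shi's existence theorem.

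Several steps have precedents. The scheme of restarting the flow on shrinking domains is due to Hochard \cite{Ho19} and Simon--Topping \cite{ST21}, and is the one followed in \cite{LL25}. The weight in \eqref{eq:idea} is of Bernstein type, as in \cite{Sh89}, and the barrier is in the spirit of the local maximum principle of Lee--Tam \cite{LT22}. Chau--Martens \cite[Theorem 2.1]{CM26} proved persistence of $\|\Rm\|_{L^p}$ without a Sobolev inequality for complete flows with the time-integrable bound $|\Rm|\leq Ct^{a-1}$, $a>0$. Our distance estimate integrates curvature over a tube about a geodesic. This idea appears in Streets \cite{St16} and, in the present setting, in \cite[Lemma 3.1]{HP26}. The differential inequality for volumes is the one used in \cite{Ma24,LL25}.

As an application we recover the gap theorem \cite[Theorem 1.4]{LL25} and the diffeomorphism statement of \cite[Corollary 1.5]{HP26}. By Remark~\ref{rem:LL} and scaling, the Euclidean-type Sobolev inequality assumed there implies the volume hypothesis below.

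\begin{cor}\label{cor:gap}
Let $(M^n,g_0)$, $n\geq3$, be complete and connected, with $\Vol_{g_0}B_{g_0}(x,r)\geq vr^n$ for all $x\in M$ and $r>0$. If $\|\Rm(g_0)\|_{L^{n/2}(M)}\leq\delta(n,v)$, then $M$ is diffeomorphic to $\mathbb R^n$.
\end{cor}

The paper is arranged as follows. Section~\ref{sec:apriori} contains the monotonicity and its consequences for curvature, distance and volume. In Section~\ref{sec:exist} we construct the flow and prove Theorem~\ref{thm:main} except for (4), which is proved in Section~\ref{sec:entropy}. Corollary~\ref{cor:gap} is proved in Section~\ref{sec:gap}.

\section{\bf A priori estimates along the flow}\label{sec:apriori}

In this section $g(t)$ is a smooth Ricci flow on $N^n\times[0,T]$, where $N$ is connected and the metrics need not be complete. We write $B_t$, $d_t$, $d\mu_t$ and $|E|_t$ for the balls, distance, measure and volumes of $g(t)$, and $\mathcal R$ for its scalar curvature. Throughout,
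\[
u:=|\Rm|,\qquad p:=n/2\geq3/2.
\]
Fix $c=c(n)\geq1$ such that every Ricci flow satisfies
\begin{equation}\label{eq:c}
-cu\,g\leq2\Ric\leq cu\,g,\qquad|\mathcal R|\leq cu,\qquad\heat u\leq cu^2\ \text{ where }u>0.
\end{equation}

We use the shrinking balls lemma in the following form.

\begin{lma}[{\cite[Corollary 3.3]{ST22}}]\label{lma:balls}
There is $\beta(n)\geq1$ such that if $u\leq\beta^{-2}t^{-1}$ on $N\times(0,T]$ and $B_0(x,R)\Subset N$, then
$B_t(x,R-\sqrt t)\subset B_s(x,R-\sqrt s)$ for $0\leq s\leq t\leq T$.
\end{lma}

Put $\alpha:=\min\{\beta^{-2},(5nc)^{-1}\}$. We call the flow \emph{$\kappa$-controlled} if, for all $t\in(0,T]$,
\begin{enumerate}
\item[(I)] $u\leq\alpha t^{-1}$ on $N$;
\item[(II)] $|B_t(z,\sqrt t)|_t\geq\kappa t^{n/2}$ whenever $B_t(z,\sqrt t)\Subset N$.
\end{enumerate}
Both conditions are preserved by parabolic rescaling and by restriction to subdomains. By \eqref{eq:c}, condition (I) gives
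\begin{equation}\label{eq:equiv}
\tfrac12g(t)\leq g(s)\leq2g(t)\qquad\text{for }s\in[t/2,t].
\end{equation}

The next lemma is the key step. It assumes only (I), and $\e$ need not be small.

\begin{lma}\label{lma:mono}
There is $A=A(n)\geq1$ with the following property. Suppose that (I) holds, $T\leq1$, $B_0(x,8)\Subset N$ and $\|u\|_{L^p(B_0(x,8),g(0))}\leq\e$. Then for $t\in[0,T]$,
\[
\|(u-At)_+\|_{L^p(B_t(x,7-\sqrt t),\,g(t))}\leq2\e.
\]
\end{lma}

\begin{proof}
Take a smooth non-increasing function $\varphi$ with $\varphi=1$ on $(-\infty,7]$ and $\varphi=0$ on $[8,\infty)$. For $t>0$ set
\[
\phi:=\varphi\big(d_t(x,\cdot)+\sqrt t\big),\qquad b:=At\phi^{-4}\in(0,\infty],\qquad w:=(u-b)_+.
\]
By Lemma~\ref{lma:balls}, $\phi$ is non-increasing in $t$ and vanishes outside $B_0(x,8)$. On $\{w>0\}$ we have $b<u\leq t^{-1}$, so
\begin{equation}\label{eq:phi}
\phi^{-1}\leq A^{-1/4}t^{-1/2}.
\end{equation}
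In particular $w$ is locally Lipschitz on $N\times(0,T]$, with support in a fixed compact subset of $N$.

We first derive a differential inequality for $w$. The inequalities below hold for almost every $t$, in the sense of distributions on the open set $\{w(\cdot,t)>0\}$. Where $\varphi'\neq0$ we have $d_t(x,\cdot)\geq6$, so the Laplacian comparison theorem and (I) give $\Delta d_t\leq C(n)t^{-1/2}$. Hence $\Delta\phi\geq-C(n)t^{-1/2}$, and by \eqref{eq:phi},
\[
\Delta b=b\left(\frac{20|\nabla\phi|^2}{\phi^2}-\frac{4\Delta\phi}{\phi}\right)\leq C(n)A^{-1/4}\,\frac bt\leq\frac b{2t}
\]
once $A(n)$ is large. Since $\partial_tb\geq b/t$, we get $\heat b\geq b/(2t)\geq4cub$. Therefore
\begin{equation}\label{eq:w}
\heat w+cuw\leq2cu^2-4cub\leq2cw^2.
\end{equation}

Now let $K:=2cp=nc$ and $P(z,t):=z^p-Ktz^{p+1}$. For $0\leq z\leq\alpha/t$ we have $Ktz\leq\frac15\leq\frac{p-1}{p+1}$. In this range $P$ is therefore convex in $z$, and
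\begin{equation}\label{eq:P}
\tfrac45z^p\leq P\leq zP_z\leq pz^p.
\end{equation}
From now on $P$ and $P_z$ are evaluated at $(w,t)$. For $\eta>0$, test \eqref{eq:w} against $(P_z-\eta)_+$. This is a non-decreasing Lipschitz function of $w$ with compact support in $\{w>0\}$, so the term $-\Delta w$ contributes a non-negative amount. Letting $\eta\to0$, we find
\[
\int_NP_z\,(\partial_tw+cuw)\,d\mu_t\leq2c\int_Nw^2P_z\,d\mu_t\leq K\int_Nw^{p+1}\,d\mu_t.
\]
Since $-\mathcal RP\leq cuwP_z$ by \eqref{eq:c} and \eqref{eq:P}, it follows that for almost every $t$,
\[
\frac d{dt}\int_NP\,d\mu_t=\int_N\big(P_z\,\partial_tw-\mathcal RP-Kw^{p+1}\big)\,d\mu_t\leq0.
\]
The integral is locally Lipschitz in $t>0$, and the flow is smooth up to $t=0$. Thus
\[
\frac45\int_Nw^p\,d\mu_t\leq\int_NP\,d\mu_t\leq\lim_{s\to0}\int_{B_0(x,8)}u^p\,d\mu_s\leq\e^p.
\]
On $B_t(x,7-\sqrt t)$ we have $b=At$, and the lemma follows.
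\end{proof}

To pass to pointwise information we use two standard facts. Suppose that the flow is $\kappa$-controlled and $B_t(z,\sqrt t)\Subset N$. First, by the injectivity radius estimate of Cheeger--Gromov--Taylor \cite{CGT82} and Rauch comparison, there is $\iota(n,\kappa)\in(0,\frac13]$ such that
\begin{equation}\label{eq:inj}
\inj_{g(t)}(z)\geq\iota\sqrt t,\qquad\tfrac12g_{\mathrm{euc}}\leq g(t)\leq2g_{\mathrm{euc}}\ \text{ in normal coordinates on }B_t(z,\iota\sqrt t).
\end{equation}
Second, in this chart the metrics $g(s)$, $s\in[t/2,t]$, are uniformly Euclidean by \eqref{eq:equiv}, and $|\partial_s\log d\mu_s|\leq t^{-1}$. So Moser's mean value inequality applies (\cite{Mo64}; see \cite[Chapter 25]{CCG10} for evolving metrics): every locally Lipschitz $f\geq0$ with $(\partial_s-\Delta)f\leq f/s$ in the weak sense satisfies
\begin{equation}\label{eq:moser}
f(z,t)^p\leq C(n,\kappa)\,t^{-p-1}\int_{t/2}^t\int_{B_t(z,\sqrt t)}f^p\,d\mu_s\,ds.
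\end{equation}

\begin{prop}\label{prop:local}
For $\kappa>0$ there are $C_1(n,\kappa)>0$ and $\sigma_1(n,\kappa)\in(0,\frac14]$ with the following property. Suppose that the flow is $\kappa$-controlled, $B_0(x,8)\Subset N$, $\|u\|_{L^p(B_0(x,8),g(0))}\leq\e$ and $\e,T\leq\sigma_1$. Put $B:=B_0(x,5)$. Then for $s,t\in[0,T]$ we have $B\subset B_t(x,6)$ and
\begin{enumerate}
\item[(i)] $tu\leq C_1\e+At^2$ on $B$;
\item[(ii)] $\|(u-At)_+\|_{L^p(B,g(t))}\leq2\e$;
\item[(iii)] $|d_t(x,y)^{2/n}-d_0(x,y)^{2/n}|\leq C_1(\e+t)\,t^{1/n}$ for $y\in B$;
\item[(iv)] $|E|_s^{2/n}\leq2|E|_t^{2/n}+C_1\e|s-t|$ for measurable $E\subset B$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $C$ denotes constants depending only on $n,\kappa$. Let $f:=(u-At)_+$. Where $f>0$ we have $\heat f\leq cu^2-A\leq f/t$, so $f$ is a weak subsolution and \eqref{eq:moser} applies. For $z\in B_t(x,6)$ and $s\leq t$, Lemma~\ref{lma:balls} gives
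\[
B_t(z,\sqrt t)\subset B_t(x,7-\sqrt t)\subset B_s(x,7-\sqrt s).
\]
The integral of $f^p\,d\mu_s$ over the last ball is at most $(2\e)^p$ by Lemma~\ref{lma:mono}. So (i) and (ii) hold with $B_t(x,6)$ in place of $B$.

Fix $y\in B\setminus\{x\}$. The function $\ell(t):=d_t(x,y)$ is continuous on $[0,T]$ and locally Lipschitz on $(0,T]$. Suppose $\ell(t)<6$, and let $\gamma$ be a minimizing $g(t)$-geodesic from $x$ to $y$. Integrate \eqref{eq:moser} over $z\in\gamma$. As $\gamma$ is minimizing, the set of $z\in\gamma$ for which $B_t(z,\sqrt t)$ contains a given point has length at most $2\sqrt t$. Fubini's theorem and then H\"older's inequality give
\[
\int_\gamma f^p\leq C\e^p\,t^{\frac12-p},\qquad\int_\gamma f\leq C\e\,t^{\frac1n-1}\ell^{1-\frac2n}.
\]
If $\ell$ is differentiable at $t$, then $\ell'=-\int_\gamma\Ric(\dot\gamma,\dot\gamma)$. Hence $|\ell'|\leq c\int_\gamma f+cAt\ell$, and so
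\[
\big|(\ell^{2/n})'\big|\leq C\e\,t^{\frac1n-1}+Ct.
\]
The right side is integrable at $t=0$, so (iii) holds for as long as $\ell<6$. Since $\ell(0)<5$, this prevents $\ell$ from reaching $6$ when $\sigma_1$ is small. This proves (iii) and the inclusion $B\subset B_t(x,6)$, and with it (i) and (ii).

For (iv) we may assume that $E$ has positive measure. By (ii) and H\"older's inequality,
\[
\Big|\frac d{dt}|E|_t\Big|\leq c\int_Eu\,d\mu_t\leq2c\e|E|_t^{1-2/n}+cAt|E|_t.
\]
So $V:=|E|_t^{2/n}$ satisfies $|V'|\leq C\e+CtV$. For small $\sigma_1$, Gronwall's inequality in either time direction gives (iv).
\end{proof}

\section{\bf Construction of the local smoothing}\label{sec:exist}

In this section we build the flow by repeatedly doubling its time of existence. Each step uses the following consequence of Hochard's conformal completion \cite[Corollaire IV.1.2]{Ho19} and Shi's theorem \cite{Sh89}.

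\begin{prop}[{see \cite[Proposition 4.2]{LTo22}}]\label{prop:HS}
There is $\Gamma(n)\geq1$ with the following property. If $(N^n,h_0)$, possibly incomplete, satisfies $|\Rm|\leq\rho^{-2}$, then there is a smooth Ricci flow $h(t)$ on $N\times[0,\rho^2/\Gamma]$ with $|\Rm|\leq\Gamma\rho^{-2}$ and with $h(0)=h_0$ on $\{x:B_{h_0}(x,\rho)\Subset N\}$.
\end{prop}

From now on $(M,g_0)$ is as in Theorem~\ref{thm:main}. We put $U_R:=B_{g_0}(x_0,R)$ and $\kappa:=16^{-n}v$.

\begin{lma}\label{lma:double}
There is $\sigma(n,v)\in(0,\sigma_1]$ such that the following holds if $\e\leq\sigma$. Let $g(t)$ be a $\kappa$-controlled flow on $U_R\times[0,\tau]$ with $g(0)=g_0$, where $1\leq R\leq2+\bar r$ and $r:=\sqrt{\tau/\sigma}<\frac1{10}$. Then its restriction to $U_{R-10r}$ extends to a $\kappa$-controlled flow on $U_{R-10r}\times[0,2\tau]$.
\end{lma}

\begin{proof}
Let $\rho:=\sqrt{2\Gamma\tau/\alpha}$. For $x\in U_{R-8r}$, Proposition~\ref{prop:local} applies to $r^{-2}g(r^2t)$, $t\in[0,\sigma]$. Let $E:=B_0(x,\sqrt\tau/4)$. After scaling back, (i), (iii), and (iv) combined with (a) give
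\begin{gather*}
\tau u(x,\tau)\leq C_1\sigma+A\sigma^2,\qquad
\sup_{y\in E}d_\tau(x,y)^{2/n}\leq(4^{-2/n}+2C_1\sigma)\,\tau^{1/n},\\
2|E|_\tau^{2/n}\geq\big(\tfrac1{16}v^{2/n}-C_1\sigma\big)\tau.
\end{gather*}
So we can fix $\sigma(n,v)$ small enough that $\rho\leq r$ and
\begin{equation}\label{eq:improved}
u(x,\tau)\leq\rho^{-2},\qquad|B_\tau(x,\sqrt\tau/2)|_\tau\geq|E|_\tau\geq8^{-n}v\tau^{n/2}\qquad\text{for }x\in U_{R-8r}.
\end{equation}

Apply Proposition~\ref{prop:HS} to $(U_{R-8r},g(\tau))$. For $x\in U_{R-10r}$, Lemma~\ref{lma:balls} gives $B_\tau(x,\rho)\subset B_0(x,2r)\Subset U_{R-8r}$, so $h(0)=g(\tau)$ on $U_{R-10r}$. As $\rho^2/\Gamma\geq\tau$, we may set $g(t):=h(t-\tau)$ there for $t\in[\tau,2\tau]$. The result is smooth across $t=\tau$, because the equation determines all time derivatives from $g(\tau)$.

Let $t\in[\tau,2\tau]$. Then $u\leq\Gamma\rho^{-2}=\alpha/(2\tau)\leq\alpha/t$, which is (I). If $B_t(x,\sqrt t)\Subset U_{R-10r}$, then this ball contains $B_\tau(x,\sqrt\tau/2)$ by \eqref{eq:equiv}. By \eqref{eq:equiv} and \eqref{eq:improved}, its $g(t)$-volume is at least $2^{-n/2}8^{-n}v\tau^{n/2}\geq\kappa t^{n/2}$, which is (II).
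\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for (4)]
Let $T_0:=\sigma/300^2$, and require $\delta\leq\sigma$ and $\hat T\leq T_0/2$. From here on, $C$ and $C_i$ denote constants depending only on $n,v$. They are unaffected when $\delta$ and $\hat T$ are decreased.

\emph{Existence.} Proposition~\ref{prop:HS}, applied to $U_{3+\bar r}$ with a small $\rho$, gives a flow from $g_0$ near the closure of $U_{2+\bar r}$ for a short time. By (a), $\kappa$ is smaller than the volume of the Euclidean unit ball. Hence this flow is $\kappa$-controlled on $U_{2+\bar r}\times[0,2^{-m}T_0]$ for some large integer $m$, which may depend on $g_0$. Apply Lemma~\ref{lma:double} $m$ times. The total loss of radius is at most
\[
10\sum_{j\geq1}\sqrt{2^{-j}T_0/\sigma}<\tfrac1{10}.
\]
We obtain a $\kappa$-controlled flow on $N\times[0,T_0]$, where $N:=U_{19/10+\bar r}$.

\emph{Estimates (1)--(3).} Let $x\in U_{1+\bar r}$. Since $B_0(x,\frac89)\Subset N$, Proposition~\ref{prop:local} applies to $81g(t/81)$. Thus, after $A$ and $C_1$ are enlarged by a fixed factor, (i)--(iv) hold for $s,t\in[0,T_0]$ on
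\[
B:=B_0(x,\tfrac59).
\]
Together with Lemma~\ref{lma:balls}, the proposition also gives
\begin{equation}\label{eq:incl}
B_t(x,\tfrac12)\subset B\subset B_t(x,\tfrac23)\subset B_0(x,\tfrac79).
\end{equation}
Now (1) is (i), and (2) is \eqref{eq:inj}. By \eqref{eq:incl}, (I) and Bishop's inequality at time $T_0$, we have $|B|_{T_0}\leq C$. Then $|B|_t\leq C$ for all $t$ by (iv), and (ii) yields
\begin{equation}\label{eq:conc}
\|u\|_{L^p(B,g(t))}\leq2\e+Ct\qquad\text{for }t\in[0,T_0].
\end{equation}
This proves (3).

\emph{Distances.} Let $x\neq y$ be points of $U_{1/10}$, let $d:=d_0(x,y)<\frac15$, and let $t\leq\hat T$. As in \cite{ST21}, we split the time interval at $d^2$. For $t\leq d^2$, (iii) gives $d/2\leq d_t(x,y)\leq2d$ if $\delta$ and $\hat T$ are small. By \eqref{eq:incl}, minimizing $g(t)$-geodesics from $x$ to $y$ stay in $U_1$, where (i) holds at every point. So $|\partial_t\log d_t(x,y)|\leq C\e t^{-1}+C$ almost everywhere. Integrating this from $d^2$ when $t>d^2$, we obtain in both cases
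\[
C_2^{-1}d^{1+C_2\e}\leq d_t(x,y)\leq C_2\,d^{1-C_2\e}
\]
for some $C_2\geq1$. Choose $\Lambda\geq C_2^2$ large enough for (1)--(3) and for the bound obtained in Section~\ref{sec:entropy}. Then decrease $\delta$ and $\hat T$ so that \eqref{eq:small} holds. Since $d<1$ and $C_2\e\leq2(n-1)\Lambda\e\leq\frac12$, the last display implies \eqref{eq:holder}.
\end{proof}

\section{\bf Lower bound of the local entropy}\label{sec:entropy}

In this section we prove (4). Following \cite{W18}, $\nu(\Omega,g,\tau_0)$ is the infimum of
\[
W(f,\tau):=\int_\Omega\Big(\tau\big(4|\nabla f|^2+\mathcal Rf^2\big)-f^2\log f^2\Big)\,d\mathrm{vol}_g-\frac n2\log(4\pi\tau)-n
\]
over $\tau\in(0,\tau_0]$ and $0\leq f\in W^{1,2}_0(\Omega)$ with $\|f\|_{L^2}=1$. A lower bound for $\nu$ follows in a routine way from a Faber--Krahn inequality. To prove the latter for a given function, we move to a later time at which its support occupies only a small part of any coordinate ball of the appropriate size.

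\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Keep $x$ and $B$ as in Section~\ref{sec:exist}. Fix $t\in(0,T_0/2]$ and put $\Omega:=B_t(x,\frac12)$.

\begin{claim}\label{claim:FK}
If $\delta$ is small, then every Lipschitz $f$ with compact support in $\Omega$ satisfies
\[
\int f^2\,d\mu_t\leq C\,|\{f\neq0\}|_t^{2/n}\,Q(f),\qquad\text{where }Q(f):=\int\big(|\nabla f|_{g(t)}^2+f^2\big)\,d\mu_t.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:FK}]
We may assume that $E:=\{f\neq0\}$ is non-empty. Let $r:=H|E|_t^{1/n}$, with $H(n,v)$ chosen below. If $r^2>T_0/2$, the claim is trivial. Otherwise set $s:=t+r^2\leq T_0$. Let $y\in E$ and $D:=B_s(y,\iota r)$. By Lemma~\ref{lma:balls}, $B_s(y,\sqrt s)\subset B_0(x,\frac12+3\sqrt{T_0})\subset B$. So by \eqref{eq:inj}, $(D,g(s))$ is uniformly equivalent to a Euclidean ball of radius $\iota r$. By (iv),
\[
|E|_s^{2/n}\leq(2H^{-2}+C_1\e)\,r^2.
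\]
Hence $|E|_s\leq\frac12|D|_s$ if $H$ is large and $\delta$ is small. Since $f$ then vanishes on half of $D$, the Euclidean Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:SP}
\|f\|_{\frac{2n}{n-1}}\leq C\|\nabla f\|_{\frac{2n}{n+1}}.
\end{equation}
Here and in the rest of the proof of the claim, norms are taken on $(D,g(s))$.

To return to time $t$, put $J_\tau:=\exp\big(c\int_\tau^su(\cdot,\tau')\,d\tau'\big)$ for $\tau\in[t,s]$, and $J:=J_t$. By \eqref{eq:c}, the metrics $g(\tau)$ and $g(s)$ agree pointwise up to the factor $J_\tau$, and so do the measures $d\mu_\tau$ and $d\mu_s$. By (I) and $(2n+1)c\alpha\leq\frac12$, we have $1\leq J_\tau^{2n+1}\leq(s/\tau)^{1/2}$. H\"older's inequality and \eqref{eq:conc} therefore give
\begin{align*}
\int_DJ^{2n}\,d\mu_s&=|D|_s+2nc\int_t^s\!\!\int_Du(\cdot,\tau)\,J_\tau^{2n}\,d\mu_s\,d\tau\\
&\leq|D|_s+C|D|_s^{1-2/n}\int_t^s(s/\tau)^{1/2}\,d\tau\leq Cr^n,
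\end{align*}
because the last integral is at most $2(s-t)=2r^2$. Thus $\|J\|_{2n}^2\leq Cr$. Using H\"older's inequality on both sides of \eqref{eq:SP}, we get
\[
\|Jf\|_2\leq\|J\|_{2n}\|f\|_{\frac{2n}{n-1}}\leq C\|J\|_{2n}^2\,\|J^{-1}\nabla f\|_2\leq Cr\,\|J^{-1}\nabla f\|_2,
\]
and hence
\[
\int_Df^2\,d\mu_t\leq Cr^2\int_D|\nabla f|^2_{g(t)}\,d\mu_t.
\]
Let $y$ run over a maximal $\iota r$-separated subset of $(E,d_s)$. The balls $D$ cover $E$, and they have bounded overlap by volume comparison, since $3\iota r\leq\sqrt s$. Summing over them proves the claim.
\end{proof}

From now on everything refers to $g(t)$. We apply the usual truncation argument (see \cite{BCLS95}). Let $q:=\frac{2n}{n-2}$. For $f\geq0$ as in the claim and $k\in\mathbb Z$, set
\[
f_k:=\min\{(f-2^k)_+,2^k\},\qquad a_k:=2^{qk}\,|\{f>2^k\}|_t.
\]
Since $q-2=2q/n$, the claim applied to $f_k$ gives $a_{k+1}\leq Ca_k^{2/n}Q(f_k)$. The sum $S:=\sum_ka_k$ is comparable to $\int f^q\,d\mu_t$, and $\sum_kQ(f_k)\leq Q(f)$. Summing over $k$ gives $S\leq CS^{2/n}Q(f)$. By density,
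\begin{equation}\label{eq:sob}
\|f\|_{L^q}^2\leq C_3\,Q(f)\qquad\text{for }f\in W^{1,2}_0(\Omega).
\end{equation}

Finally, let $\|f\|_{L^2}=1$, $\tau\in(0,1]$ and $X:=\|f\|_{L^q}^2$. Jensen's inequality gives $\int f^2\log f^2\,d\mu_t\leq\frac n2\log X$, and (ii) gives $\int|\mathcal R|f^2\,d\mu_t\leq2c\e X+C$. If $2c\delta\leq3/C_3$, then \eqref{eq:sob} implies
\[
W(f,\tau)\geq C_3^{-1}\tau X-\frac n2\log(\tau X)-C.
\]
The right side is bounded below as a function of $\tau X>0$, by a constant depending only on $n,v$. This proves (4) and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{\bf Application to the gap theorem}\label{sec:gap}

The gap theorem follows from the local statement directly, without constructing a long-time solution.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Fix $x_0\in M$ and $R>0$. The hypotheses are scaling invariant, so Theorem~\ref{thm:main} applies to $R^{-2}g_0$ with $\e=\delta$ and $\bar r=0$. Let $g(t)$ be the resulting flow. By (2), the ball $B_{g(\hat T)}(x_0,(\hat T/\Lambda)^{1/2})$ is diffeomorphic to $\mathbb R^n$. By \eqref{eq:holder}, it contains $B_{g_0}(x_0,r_0R)$ for some $r_0(n,v)>0$. As $R$ is arbitrary, every compact subset of $M$ lies in an open set diffeomorphic to $\mathbb R^n$. By the Brown--Stallings theorem (see \cite[Lemma 3]{Mi64}), a smooth manifold with this property is diffeomorphic to $\mathbb R^n$.
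\end{proof}

\end{document}
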